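\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\rsphere}{\mathbb C_\infty}
\newcommand{\ucirc}{\mathbb S^1}
\newcommand{\D}{\mathbb D}
\newcommand{\bd}{\partial}
\newcommand{\Int}{\operatorname{Int}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{defn}{Definition}
\newtheorem*{mconj}{Makienko's Conjecture}

\begin{document}

\title[Makienko's Conjecture and Trapped Critical Points]{Any counterexample to Makienko's conjecture has an untrapped critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Makienko's conjecture, buried point, Julia set, Lakes of Wada, indecomposable continuum, prime end}
\subjclass[2020]{Primary: 37F20; Secondary: 37F10, 54F15}

\begin{abstract}
Makienko conjectured that the Julia set of a rational function $R$ has a buried point unless some Fatou component is completely invariant under $R^2$. Curry, Mayer, Meddaugh and Rogers proved this for decomposable Julia sets. Without assuming decomposability, we prove it for all rational functions whose critical points in the Julia set land in periodic proper subcontinua, and for all rational functions with real coefficients. We also show that the Julia set of a counterexample bounds infinitely many Fatou components and is the impression of each of their prime ends. The general conjecture remains open.
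\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a rational function of degree at least two on the Riemann sphere $\rsphere$, with Julia set $J(R)$. The components of $\rsphere\setminus J(R)$ are the \emph{Fatou components}. A set $X$ is \emph{completely invariant} if $R^{-1}(X)=X$. A point of $J(R)$ is \emph{buried} if no Fatou component has it as a boundary point. The following statement was proposed as the counterpart of a theorem of Abikoff on Kleinian groups; see \cite{EL}.

\begin{mconj}
The set $J(R)$ contains a buried point exactly when no Fatou component is completely invariant under $R^2$.
\end{mconj}

A Fatou component completely invariant under $R^2$ has boundary $J(R)$. A counterexample is therefore a map that has neither a buried point nor such a component.

Morosawa \cite{Mo1,Mo2} proved the conjecture for hyperbolic and subhyperbolic maps, and Qiao \cite{Q} proved it when $J(R)$ is disconnected or locally connected. Sun and Yang \cite{SY} showed that a counterexample of degree at least three with two critical points has a Lakes of Wada continuum as its Julia set. The best general result known to us is that of Curry, Mayer, Meddaugh and Rogers \cite{CMMR}: the Julia set of any counterexample is an \emph{indecomposable} continuum, that is, not a union of two proper subcontinua. Okuyama \cite{O} later observed that a stronger form of the conjecture would rule out Lakes of Wada Julia sets. The problem also appears in Eremenko's list \cite{E}.

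It is unknown whether a Julia set can be indecomposable, so the theorem of \cite{CMMR} leaves a condition on the whole Julia set to be checked. Our main condition involves only the critical orbits.

\begin{defn}
A critical point $c\in J(R)$ is \emph{trapped} if there is a proper subcontinuum $K$ of $J(R)$, possibly a single point, such that $R^k(c)\in K$ and $R^p(K)=K$ for some $k\ge0$ and $p\ge1$.
\end{defn}

No regularity is required of $K$. It may be a periodic point, a small Julia set, or the boundary of a Siegel disk. It may also be the boundary of a Mother Hedgehog; these were constructed for neutral quadratic polynomials by Dudko and Lyubich \cite{DL}, and for polynomials of Zakeri type by Dudko, Luo and Zhang \cite{DLZ}. We add three conclusions to the indecomposability proved in \cite{CMMR}.

\begin{thma}[Structure of a Counterexample]
Suppose that $J(R)$ has no buried points and that no Fatou component is completely invariant under $R^2$. Then
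\begin{enumerate}
\item $J(R)$ is the boundary of infinitely many Fatou components, and it is the impression of every prime end of every such component;
\item $J(R)$ is not symmetric about any circle; and
\item some critical point in $J(R)$ is not trapped.
\end{enumerate}
\end{thma}

By (1), the conjecture would follow if no Julia set were a Lakes of Wada continuum. By (2), it holds for every rational function with real coefficients, whatever the critical orbits do. By (3), it holds whenever all critical points in $J(R)$ are trapped; Corollary~\ref{cor:classes} lists some cases.

Parts (1) and (2) are short deductions from \cite{CMMR}. The argument for impressions follows those of Rutt \cite{Ru}, of Rogers \cite{Ro} for Siegel disks, and of Childers, Mayer and Rogers \cite{CMR} for polynomials; see also \cite{G}. Most of the work is in (3). It uses the orbifold metric familiar from subhyperbolic maps \cite[\S19]{Mi}, and an inequality modelled on the contraction of iterated monodromy groups \cite{N}. The additional difficulty is that the trapping continua may be wild, and their preimages may join up into a dense connected set.

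\section{Main Result}

In this section $R$ is a counterexample and $J=J(R)$. We use the following facts.
\begin{enumerate}
\item[(a)] $J\neq\rsphere$ is an indecomposable continuum \cite{CMMR}. Hence every Fatou component is simply connected, and every proper subcontinuum of $J$ is nowhere dense in $J$.
\item[(b)] Some periodic Fatou component $U$ has $\bd U=J$ \cite[Lemma 1]{CMMR}.
\item[(c)] No Fatou component is completely invariant under an iterate of $R$. Otherwise every component in its cycle would be so as well. There are at most two such components \cite[Theorem 9.4.3]{B}, so they would be completely invariant under $R^2$.
\item[(d)] If a compact set is nowhere dense in $J$, so are its image and its preimage. This holds because $J$ is perfect and $R|_J$ is a local homeomorphism off a finite set.
\end{enumerate}
We call a Fatou component a \emph{lake} if its boundary is $J$.

Subsection~\ref{s:lakes} proves parts (1) and (2). In Subsection~\ref{s:traps} we suppose that all critical points in $J$ are trapped, and enclose their orbits in finitely many continua and points. In Subsection~\ref{s:contract} we show that $U$ can wind only a bounded amount around these, which is too little for $U$ to be a lake.

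\subsection{Consequences of Indecomposability}\label{s:lakes}

For a Fatou component $W$, fix a Riemann map $\phi_W:\D\to W$. If $A\subset\ucirc$ is a closed arc or a point, let $I_W(A)$ be the set of all limits of sequences $\phi_W(\zeta_j)$ with $\zeta_j$ approaching $A$. It is a nested intersection of continua, hence a subcontinuum of $J$. For $t\in\ucirc$, the set $I_W(t)$ is the \emph{impression} of the prime end $t$.

\begin{thm}\label{thm:lakes}
A Fatou component $W$ is a lake if and only if $R(W)$ is. There are infinitely many lakes, and every prime end of every lake has impression $J$.
\end{thm}

\begin{proof}
By (a) and (d), a subcontinuum $C$ of $J$ equals $J$ if and only if $R(C)=J$. Since $R(\bd W)=\bd R(W)$, the first claim follows. If $U$ has period $p$, then (c) gives a component $V\ne U$ with $R^p(V)=U$. Successive preimages of $V$ are distinct lakes.

Let $W'=R(W)$. The map $B=\phi_{W'}^{-1}\circ R\circ\phi_W$ is a finite Blaschke product, so it is a local homeomorphism at each $t\in\ucirc$. Thus $R(I_W(t))=I_{W'}(B(t))$, and
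\begin{equation}\label{eq:imp}
I_W(t)=J\quad\Longleftrightarrow\quad I_{W'}(B(t))=J.
\end{equation}
By Sullivan's theorem we may therefore take $W$ to be a periodic lake. Passing to an iterate, we take $W'=W$.

Let $E=\{t:I_W(t)=J\}$. This set is closed, and it is completely invariant under $B$ by \eqref{eq:imp}. If $I_W(A)=J$ and we cut $A$ into two closed halves, then indecomposability shows that one of the halves also has this property. Starting with $\ucirc$ and bisecting repeatedly, we find a point of $E$.

If $W$ is a Siegel disk, then $B$ is conjugate to an irrational rotation. If $W$ is an attracting or parabolic basin, then $B$ has degree at least two and Julia set $\ucirc$. (In the parabolic case, the hyperbolic distance between consecutive points of an orbit in $W$ tends to zero. This fails for a Blaschke product whose Julia set is a proper subset of $\ucirc$.) In each case $E=\ucirc$.
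\end{proof}

\begin{cor}\label{cor:sym}
The set $J$ is not invariant under the reflection $\sigma$ in a circle $C$.
\end{cor}

\begin{proof}
Suppose that it is. Being indecomposable, $J$ is not contained in $C$, so it has points on both sides of $C$. Then $U$ meets both sides, so it meets $C$, and therefore $\sigma(U)=U$. Normalize $\phi_U$ so that $\phi_U^{-1}\circ\sigma\circ\phi_U$ is complex conjugation. Then $\phi_U^{-1}(C)$ is the real diameter, and $\phi_U$ maps the upper half-disk to one side of $C$. Hence $I_U(i)\ne J$, contrary to Theorem~\ref{thm:lakes}.
\end{proof}

\subsection{Enclosing the Critical Orbits}\label{s:traps}

From now until the end of the proof of Theorem~\ref{thm:untrapped}, we assume that every critical point in $J$ is trapped.

Choose a trapping continuum for each of these critical points. Together with their forward images, they form a finite collection of nowhere dense subcontinua of $J$. Let $f$ be an iterate of $R$ which maps each member of the collection onto itself and fixes every periodic Fatou component. The $f$-orbit of each critical point of $f$ in $J$ lands in a member of the collection. Let $K$ be the union, possibly empty, of the members which are not points. Put
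\[
d=\deg f,\qquad m=\deg(f|_U).
\]
By (c), $m<d$.

For each of the finitely many fixed Fatou components $W$, choose a closed Jordan disk $D_W$ as follows.
\begin{enumerate}
\item If $W$ is attracting, $D_W\subset W$ is a neighborhood of the fixed point with $f(D_W)\subset\Int D_W$.
\item If $W$ is a basin of a parabolic point $\alpha$, then $D_W\subset W\cup\{\alpha\}$ is a closed attracting petal which every orbit in $W$ enters, with $f(D_W)\subset\Int D_W\cup\{\alpha\}$.
\item If $W$ is a Siegel disk, $D_W\subset W$ is an invariant subdisk entered by every critical orbit that enters $W$.
\end{enumerate}
Let $X=K\cup\bigcup_W D_W$. Then $X$ has finitely many components, each nondegenerate and mapped into itself, and $X\cap J$ is nowhere dense in $J$.

Choose a lake $V$ which is not periodic, and let $\Omega_0$ be the component of $\rsphere\setminus X$ containing $V$. Since $\bd V=J$, we have $J\setminus X\subset\Omega_0$. Define
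\[
\Omega_n=f^{-n}(\Omega_0),\qquad H_n=\rsphere\setminus\Omega_n.
\]

\begin{lem}\label{lem:Hn}
Each $\Omega_n$ is connected, and $H_n\subset H_{n+1}$. The set $H_n$ has finitely many components, each a nondegenerate nonseparating continuum, and $H_n\cap J$ is nowhere dense in $J$. Each component of $H_0$ is mapped into itself, and $U\cap H_0=U\cap D_U$.
\end{lem}

\begin{proof}
A component $V_n$ of $f^{-n}(V)$ is a lake contained in $\Omega_n$. Every component of $\Omega_n$ maps onto $\Omega_0$, so it meets $J$, and so it meets $V_n$. Thus $\Omega_n$ is connected. The domain $\Omega_1$ misses $X$ and meets $J$, so $\Omega_1\subset\Omega_0$. This gives $H_n\subset H_{n+1}$ and $f(H_0)\subset H_0$.

Since $\bd H_0\subset X\subset H_0$, each component of $H_0$ contains a component of $X$. Also $H_0\cap J=X\cap J$. The remaining claims about $H_0$ and $H_n$ follow, using (d) and the fact that $f^n$ maps each component of $H_n$ onto a component of $H_0$. Finally, $U\setminus D_U$ is connected, misses $X$, and accumulates on $J\setminus X$. So it lies in $\Omega_0$.
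\end{proof}

The next lemma will prevent $H_{n+1}$ from spiralling infinitely often around a component of $H_n$. It is here that we need the trapping continua to be mapped \emph{onto} themselves.

\begin{lem}\label{lem:access}
Let $L$ be a component of $H_n$, and let $L'$ be the component of $H_{n+1}$ containing it. There are two distinct points of $L'$, both accessible from $\Omega_{n+1}$, each of which is joined to $L$ by a possibly constant path in $L'$.
\end{lem}

\begin{proof}
Let $L_0=f^n(L)$, a component of $H_0$. Then $f^{n+1}(L')=L_0$ as well.

Suppose first that $L_0$ misses $K$. The component of $X$ containing $\bd L_0$ is then a single disk $D_W$ or a union of petals at one parabolic point. It does not separate the sphere, so it equals $L_0$. Hence $L'$ is locally connected, and so path connected. Any two accessible points of $L'$ will do.

Otherwise $L_0$ contains a component $K_0$ of $K$, and $f(K_0)=K_0$. Choose an evenly covered open disk $N_0$ which meets $K_0$ and no other component of $K$. Let $g_1,\dots,g_d$ be the branches of $f^{-1}$ on $N_0$. The relatively closed sets
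\[
\{z\in K_0\cap N_0: g_j(z)\in K_0\},\qquad 1\le j\le d,
\]
cover $K_0\cap N_0$, so one of them has relative interior. Applying the corresponding branch, we obtain an open set $N$ which meets $K_0$ and satisfies $N\cap f^{-1}(K)\subset K_0$.

The compact set $f^{-1}(\bigcup_W D_W)$ meets $J$ in finitely many points, while $N\cap K_0$ is infinite. So we may shrink $N$ to miss this compact set. Since $\bd H_1\subset f^{-1}(X)$, we then have
\[
N\cap\bd H_1\subset K_0.
\]

Choose $x\in L$ with $f^n(x)\in N\cap K_0$. As $x\in J$, there are points $y\in\Omega_{n+1}$ arbitrarily near $x$. A point $b$ of $H_{n+1}$ nearest to $y$ is accessible from $\Omega_{n+1}$ and is also near $x$. Thus $f^n(b)\in N\cap\bd H_1\subset K_0$, so $b\in H_n$. If $y$ is close enough to $x$, then $b\in L$. Two different choices of $x$ give the two required points.
\end{proof}

Let $P=\{f^k(c):c\text{ is critical for }f,\ k\ge1\}$. Each critical orbit either enters $H_0$ or is a finite subset of $J\setminus H_0$. Let $Z$ consist of the orbits of the second kind, together with enough repelling cycles in $J\setminus H_0$ to make $\#Z\ge3$. Then $Z\subset J$ is finite, $f(Z)\subset Z$, and $Z$ misses every $H_n$.

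The set $P'=P\setminus(H_0\cup Z)$ is finite and lies in $H_n$ for all large $n$. For such $n$, the number of components of $H_n$ which meet $H_0\cup P'$ is a nonincreasing function of $n$. Fix $n$ at which this number is least, and let $H$ be the union of those components. Put
\[
\Omega=\rsphere\setminus H,\qquad \Omega'=f^{-1}(\Omega).
\]

\begin{lem}\label{lem:H}
The following statements hold.
\begin{enumerate}
\item $f(H)\subset H$ and $\overline P\subset H\cup Z$.
\item $\Omega'\subsetneq\Omega$ are finitely connected domains with no point boundary components.
\item Each component of $f^{-1}(H)$ is a component of $H_{n+1}$, misses $Z$, and contains at most one component of $H$.
\item $U$ is an attracting or parabolic basin.
\end{enumerate}
\end{lem}

\begin{proof}
Both $H_n$ and $H_0\cup P'$ are forward invariant, which gives (1). Statement (3) follows from the choice of $n$. If $\Omega'=\Omega$, then $H$ would be an infinite, closed, completely invariant set, and so would contain $J$. The rest of (2) follows from Lemma~\ref{lem:Hn}. The boundary of a Siegel disk lies in $\overline P$ \cite[Theorem 11.17]{Mi}. Since $(H\cup Z)\cap J$ is nowhere dense in $J=\bd U$, this gives (4).
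\end{proof}

\subsection{Applying Hyperbolic Contraction}\label{s:contract}

Define $\nu=1$ on $\Omega\setminus Z$, and for $z\in Z$ let
\[
\nu(z)=2\operatorname{lcm}\{\deg_y f^k : k\ge0,\ f^k(y)=z\}.
\]
This is finite because an orbit in $J$ passes through each critical point at most once. By construction,
\begin{equation}\label{eq:nu}
\nu(y)\deg_y f\ \text{ divides }\ \nu(f(y))\qquad(y\in\Omega').
\end{equation}
Let $\pi:\D\to\Omega$ be the universal covering of the orbifold $(\Omega,\nu)$, and let $\Gamma$ be its deck group \cite[Appendix E]{Mi}. The local degree of $\pi$ at $x$ is $\nu(\pi(x))$.

By \eqref{eq:nu} and the monodromy theorem, the equation $f^k\circ h=\pi$ has exactly $d^k$ holomorphic solutions $h:\D\to\Omega$. If $\pi(x)\notin Z$, their values at $x$ are the $d^k$ distinct preimages of $\pi(x)$. For $k=1$, \eqref{eq:nu} also shows that each solution lifts to a map $G:\D\to\D$ with $h=\pi\circ G$. Let $\mathcal G$ be the set of all these lifts. It is closed under composition with $\Gamma$ on either side. There are $G_1,\dots,G_d\in\mathcal G$ such that every member of $\mathcal G$ has the form $\gamma\circ G_i$ with $\gamma\in\Gamma$.

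Let $\Omega^+$ be the compact bordered surface obtained by adding to $\Omega$ its prime ends. We need one fact about it \cite[Corollary 17.10]{Mi}:
\begin{itemize}
\item[(e)] A path in $\Omega$ which converges in $\rsphere$ also converges in $\Omega^+$. Paths with different limits in $\rsphere$ have different limits in $\Omega^+$.
\end{itemize}
The same holds for $\Omega'$.

Since $\Omega$ has no punctures and $\#Z\ge3$, the group $\Gamma$ is non-elementary and convex cocompact. Let $\Lambda$ be its limit set and put $\D^+=\overline\D\setminus\Lambda$. Then $\Gamma$ acts properly discontinuously on $\D^+$, and $\pi$ extends to the quotient map $\D^+\to\Omega^+$. Let $\mathcal C\subset\D$ be the hyperbolic convex hull of $\Lambda$. The nearest point retraction $\rho:\D\to\mathcal C$ commutes with $\Gamma$, does not increase hyperbolic distance, and extends continuously to $\D^+$. We define a $\Gamma$-invariant pseudometric by
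\[
\delta(x,y)=\operatorname{dist}_{\D}(\rho(x),\rho(y)).
\]
Relatively compact subsets of $\D^+$ have finite $\delta$-diameter. Thus $\delta$ records how a path winds around $H\cup Z$, but not how close it comes to $H$.

\begin{lem}\label{lem:winding}
If $G\in\mathcal G$ and $Q\subset\D^+$ is compact, then $G(Q\cap\D)$ is relatively compact in $\D^+$.
\end{lem}

\begin{proof}
It suffices to show, for each $\xi\in\D^+\cap\ucirc$, that $G(T)$ is relatively compact when $T$ is the intersection of $\D$ with a small disk about $\xi$.

Let $h=\pi\circ G$. The proper map $f:\Omega'\to\Omega$ extends to a finite-to-one map of the bordered surfaces. The cluster set of $h$ at $\xi$ is connected and lies in the fiber over $\pi(\xi)$, so it is a single prime end $e$ of $\Omega'$. Let $L'$ be the component of $f^{-1}(H)$ to which $e$ belongs. Choose a closed Jordan disk $D'$ with
\[
L'\subset\Int D',\qquad D'\cap\bigl(f^{-1}(H)\cup Z\bigr)=L'.
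\]
For small $T$ we have $h(T)\subset D'$.

If $L'$ misses $H$, then $D'\subset\Omega\setminus Z$. The connected set $G(T)$ lies in one component of $\pi^{-1}(D')$, and that component is compact.

Otherwise $D'\cap H$ is a single component $L$ of $H$, by Lemma~\ref{lem:H}(3). By Lemma~\ref{lem:access} and (e), there is a path from $\bd D'$ to $L$ which runs in $D'\cap\Omega'$ to a prime end other than $e$, and then stays in $L'$. This path contains an arc $\beta$ from $\bd D'$ to $L$ which meets these two sets only at its ends. For small $T$, the set $h(T)$ misses $\beta$.

The closure $\mathcal A$ of $D'\setminus L$ in $\Omega^+$ is a compact annulus disjoint from $Z$. By (e), $\beta$ determines an arc joining the two boundary circles of $\mathcal A$. Cutting $\mathcal A$ along this arc gives a closed disk, which lifts to $\D^+$. Hence every component of $\pi^{-1}(\mathcal A\setminus\beta)$ is relatively compact in $\D^+$, and $G(T)$ lies in one of them.
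\end{proof}

\begin{lem}\label{lem:contract}
There are constants $0<\lambda<1$ and $A<\infty$ such that
\[
\delta(G(x),G(y))\le\lambda\,\delta(x,y)+A
\]
for all $G\in\mathcal G$ and $x,y\in\D$.
\end{lem}

\begin{proof}
Choose a compact set $Q\subset\D^+$ whose $\Gamma$-translates cover $\D^+$, and enlarge it so that $\rho(Q)\subset Q$. No $G_i$ is onto, because $\pi(G_i(\D))\subset\Omega'\neq\Omega$. By the Schwarz lemma, the hyperbolic norms of the derivatives of $G_1,\dots,G_d$ are bounded by some $\lambda<1$ on the compact set $\rho(Q)$. By Lemma~\ref{lem:winding}, the sets $G_i(Q\cap\D)$ have $\delta$-diameter at most some $A_0<\infty$.

Given $G\in\mathcal G$ and $x\in\D$, write $x=\gamma(x_0)$ with $x_0\in Q$, and write $G\circ\gamma=\gamma'\circ G_i$. Then
\[
\delta\bigl(G(x),G(\rho(x))\bigr)=\delta\bigl(G_i(x_0),G_i(\rho(x_0))\bigr)\le A_0.
\]
If $x\in\mathcal C$, then $x_0\in\rho(Q)$, so the derivative of $G$ at $x$ has norm at most $\lambda$. As $\mathcal C$ is convex, $G$ is $\lambda$-Lipschitz on $\mathcal C$. Therefore
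\[
\delta(G(x),G(y))\le 2A_0+\operatorname{dist}_\D\bigl(G(\rho(x)),G(\rho(y))\bigr)\le 2A_0+\lambda\,\delta(x,y).\qedhere
\]
\end{proof}

A path in $U\setminus H$ avoids $Z$, so its lift to $\D$ is unique up to $\Gamma$. We call the $\delta$-distance between the ends of the lift the \emph{span} of the path. Span is subadditive under concatenation.

\begin{lem}\label{lem:span}
There are a finite set $O\subset U\setminus H$ and a constant $M$ such that each point of $U\setminus H$ is joined to $O$ by a path in $U\setminus H$ of span less than $M$.
\end{lem}

\begin{proof}
Let $Y=(U\cap H_{n+1})\setminus H$. The sets $\bd D_U$ and $f^{-1}(\bd D_U)$ have at most one common point. Hence
\[
f^{-n}(\bd D_U)\cup f^{-n-1}(\bd D_U)
\]
is a finite graph, and it meets $J$ in a finite set. Triangulate the sphere so that this graph is a subcomplex and its points in $J$ are vertices. Since $U\cap H_j=U\cap f^{-j}(D_U)$, the sets $U\cap H_{n+1}$ and $U\cap H_n$ are unions of open simplices. The same is then true of $U\cap H$ and of $Y$. Let $O$ contain one point from each open simplex of $Y$.

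A lift of an open simplex $S\subset Y$ is relatively compact in $\D^+$. Indeed, any sequence in $S$ has a subsequence converging in $\overline S$. Joining consecutive terms by segments of the simplex gives a convergent path in $S$, whose lift converges in $\D^+$ by (e).

For $z\in U\setminus H$, let $\ell(z)$ be the infimum of the spans of paths in $U\setminus H$ from $z$ to $O$. We have just shown that $\ell\le M_0$ on $Y$ for some $M_0<\infty$. Moreover $\ell$ is finite everywhere. To see this, note that $U\cap H\subset\Int H_{n+1}$, so a path in $U$ from $z$ to $H$ meets $Y$ before it meets $H$. Let $M_1$ be the maximum of $\ell$ on the finite set $U\cap f^{-1}(O)$.

Suppose that $z\in U$ and $f(z)\notin H$. Take a path in $U\setminus H$ from $f(z)$ to $O$, with lift $\tau$, and choose $G\in\mathcal G$ with $\pi(G(\tau(0)))=z$. The path $\pi\circ G\circ\tau$ lies in $\Omega'$ and in the Fatou set, hence in $U\setminus H$. It joins $z$ to $U\cap f^{-1}(O)$, and $G\circ\tau$ is a lift of it. By Lemma~\ref{lem:contract},
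\[
\ell(z)\le\lambda\,\ell(f(z))+A+M_1.
\]
Every orbit starting in $U\setminus H$ enters $H$, and its last point outside $H$ belongs to $Y$. Iterating the inequality gives
\[
\ell\le M_0+\frac{A+M_1}{1-\lambda}\quad\text{on }U\setminus H.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:untrapped}
Some critical point in $J$ is not trapped.
\end{thm}

\begin{proof}
We derive a contradiction from the assumption made in Subsection~\ref{s:traps}. Choose a closed disk $\Delta\subset\Omega\setminus Z$ centered at a point of $J$, and a component $\widetilde\Delta$ of $\pi^{-1}(\Delta)$. Let
\[
\mathcal F=\{y\in\pi^{-1}(O):\delta(x,y)<M\text{ for some }x\in\widetilde\Delta\}.
\]
This set is finite, since $O$ is finite, $\rho$ commutes with $\Gamma$, and $\Gamma$ acts properly discontinuously.

Fix $k\ge1$, and let $h$ be any of the $d^k$ solutions of $f^k\circ h=\pi$. The open set $h(\Int\widetilde\Delta)$ meets $J=\bd U$, so $h(x)\in U$ for some $x\in\widetilde\Delta$. Then $\pi(x)\in U\setminus H$. The path from $\pi(x)$ to $O$ given by Lemma~\ref{lem:span} lifts to a path from $x$ to some $y\in\mathcal F$. The image of this lift under $h$ lies in the Fatou set, so $h(y)\in U$.

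For a given $y\in\mathcal F$, the values $h(y)$ are the $d^k$ distinct preimages of $\pi(y)$ under $f^k$, and exactly $m^k$ of them lie in $U$. Consequently
\[
d^k\le(\#\mathcal F)\,m^k\qquad\text{for all }k\ge1.
\]
This is impossible because $m<d$.
\end{proof}

Theorem~\ref{thm:lakes}, Corollary~\ref{cor:sym} and Theorem~\ref{thm:untrapped} together prove the theorem of the introduction. In the next statement $R$ is again an arbitrary rational function.

\begin{cor}[Makienko's Conjecture for Real Maps and for Trapped Critical Points]\label{cor:classes}
Makienko's conjecture holds for $R$ if $R$ has real coefficients, or if every critical point in $J(R)$ is trapped. In particular, it holds if each critical point in $J(R)$ has an iterate in a set of one of the following kinds:
\begin{enumerate}
\item a periodic orbit;
\item the connected Julia set of a polynomial-like restriction of an iterate of $R$;
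\item the boundary of a Fatou component, provided this boundary is not all of $J(R)$;
\item a subcontinuum of $J(R)$ which an iterate of $R$ maps homeomorphically onto itself.
\end{enumerate}
Different critical points may land in sets of different kinds.
\end{cor}

\begin{proof}
The first sentence follows from Corollary~\ref{cor:sym} and Theorem~\ref{thm:untrapped}. For the rest, suppose that $R$ is a counterexample. We check that each condition traps the critical point. This is clear for (1). In (4) the continuum is proper because no iterate is injective on $J(R)$. In (3), some forward image of the component is periodic, and it is not a lake by Theorem~\ref{thm:lakes}; its boundary is the required continuum.

In (2), suppose that the Julia set of the polynomial-like restriction $g$ of $R^p$ were all of $J(R)$. Counting preimages of a point of $J(R)$ gives $\deg g=\deg R^p$. The complement of the filled Julia set of $g$ would then be a Fatou component completely invariant under $R^p$, contrary to (c).
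\end{proof}

\section{Conclusions}

We have not proved Makienko's conjecture in full. What remains is a map whose Julia set is an indecomposable Lakes of Wada continuum with no reflection symmetry, and which has a critical orbit in the Julia set avoiding every periodic proper subcontinuum. Such an orbit is infinite. Removing its closure generally leaves a surface of infinite type, on which the compactness argument of Lemma~\ref{lem:contract} gives no uniform constants.

If a lake is a Siegel disk, more can be said. Its rotation number is of unbounded type, because Siegel disks of bounded type are quasidisks \cite{Z}. Also, its boundary $J(R)$ lies in the closure of the critical orbits. One of these finitely many closures then has interior in $J(R)$, and so contains $J(R)$ by forward invariance. We do not know whether the same is forced for the other kinds of lakes.

\begin{ques}
Must a counterexample whose periodic lakes are attracting or parabolic basins have a critical orbit that is dense in its Julia set?
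\end{ques}

For the polynomials treated in \cite{DL,DLZ}, the Mother Hedgehog keeps the boundary of a Siegel disk from being the whole Julia set. A corresponding result for rational functions would remove the Siegel case of the conjecture.

\begin{ques}
Does every Siegel disk of a rational function lie in a periodic continuum on which the return map is injective?
\end{ques}

\begin{thebibliography}{99}

\bibitem{B} A.~F. Beardon, \emph{Iteration of Rational Functions}, Graduate Texts in Math. 132, Springer, 1991.

\bibitem{CMR} D.~K. Childers, J.~C. Mayer and J.~T. Rogers, Jr., \emph{Indecomposable continua and the Julia sets of polynomials, II}, Topology Appl. 153 (2006), 1593--1602.

\bibitem{CMMR} C.~P. Curry, J.~C. Mayer, J. Meddaugh and J.~T. Rogers, Jr., \emph{Any counterexample to Makienko's conjecture is an indecomposable continuum}, Ergodic Theory Dynam. Systems 29 (2009), 875--883; arXiv:0805.3323.

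\bibitem{DLZ} D. Dudko, Y. Luo and R. Zhang, \emph{Multicritical pseudo-Siegel bounds and the optimality of the Brjuno condition for all neutral polynomials}, arXiv:2610.37468.

\bibitem{DL} D. Dudko and M. Lyubich, \emph{Uniform a priori bounds for neutral renormalization}, arXiv:2210.09280.

\bibitem{E} A. Eremenko, \emph{Two questions on completely invariant domains}, problem note, Purdue University.

\bibitem{EL} A. Eremenko and M. Lyubich, \emph{The dynamics of analytic transformations}, Leningrad Math. J. 1 (1990), 563--634.

\bibitem{G} E. Gomes, \emph{Indecomposable continua and the Julia sets of polynomial-like mappings}, arXiv:2312.17447.

\bibitem{Mi} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Ann. of Math. Studies 160, Princeton Univ. Press, 2006.

\bibitem{Mo1} S. Morosawa, \emph{On the residual Julia sets of rational functions}, Ergodic Theory Dynam. Systems 17 (1997), 205--210.

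\bibitem{Mo2} S. Morosawa, \emph{Julia sets of subhyperbolic rational functions}, Complex Variables Theory Appl. 41 (2000), 151--162.

\bibitem{N} V. Nekrashevych, \emph{Self-Similar Groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.

\bibitem{O} Y. Okuyama, \emph{An a priori bound of endomorphisms of $\mathbb{CP}^k$ and a remark on the Makienko conjecture in dimension one}, arXiv:1806.07152.

\bibitem{Q} J. Qiao, \emph{Topological complexity of Julia sets}, Sci. China Ser. A 40 (1997), 1158--1165.

\bibitem{Ro} J.~T. Rogers, Jr., \emph{Singularities in the boundaries of local Siegel disks}, Ergodic Theory Dynam. Systems 12 (1992), 803--821.

\bibitem{Ru} N.~E. Rutt, \emph{Prime ends and indecomposability}, Bull. Amer. Math. Soc. 41 (1935), 265--273.

\bibitem{SY} Y. Sun and C.-C. Yang, \emph{Buried points and Lakes of Wada continua}, Discrete Contin. Dyn. Syst. 9 (2003), 379--382.

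\bibitem{Z} G. Zhang, \emph{All bounded type Siegel disks of rational maps are quasi-disks}, Invent. Math. 185 (2011), 421--466.

\end{thebibliography}

\end{document}
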